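\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The bilinear square function for arbitrary strips]{A short proof and the sharp loss for the bilinear square function given by arbitrary strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernicot's theorem that the smooth bilinear square function attached to $N$ disjoint strips has norm $O(N^\epsilon)$ near the local-$L^2$ range. It rests on one weighted $L^2$ inequality, proved without discretization or tree selection. Inside the local-$L^2$ range we obtain the bound $O(\sqrt{\log 2N})$, and an example shows that this is optimal.
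\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of a recent theorem of Bernicot \cite{Ber} on bilinear square functions, and to find the exact size of the loss that appears in it.

The subject begins with the inequality of Rubio de Francia \cite{RF}: the square function formed from the frequency projections onto arbitrary disjoint intervals is bounded on $L^p(\R)$ for $2\le p<\infty$. In the bilinear theory, the intervals are replaced by disjoint regions of the frequency plane. For squares and rectangles, $\ell^r$ versions with $r>2$ were obtained by Benea and Bernicot \cite{BB} and by Bernicot and Vitturi \cite{BV1,BV2}. Strips parallel to the diagonal have the modulation invariance of the bilinear Hilbert transform of Lacey and Thiele \cite{LT1,LT2}. For strips of equal width, see \cite{L96,MS} in the smooth case and \cite{B11} in the non-smooth case. Strips of arbitrary widths were first treated in \cite{Ber}.

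Let $\cS$ be a collection of $N\geq 1$ strips
$$ S=\{(\xi,\eta)\in\R^2:\ \xi-\eta\in\omega_S\}, $$
where the $\omega_S$ are pairwise disjoint bounded open intervals. For each $S$, let $\chi_S\in C^4(\R)$ vanish outside $\omega_S$ and satisfy
\begin{equation}\label{eq:adapted}
\|\chi_S^{(j)}\|_\infty\le |\omega_S|^{-j},\qquad 0\le j\le 4 .
\end{equation}
We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$ and define $K_S$ by $\hat K_S=\chi_S$. The smooth projection onto $S$ is
\begin{equation}\label{eq:pi}
\pi_S(f,g)(x):=\int f(x-t)g(x+t)K_S(t)\,dt
=\iint e^{2\pi ix(\xi+\eta)}\hat f(\xi)\hat g(\eta)\chi_S(\xi-\eta)\,d\xi\,d\eta ,
\end{equation}
the second formula being valid for $f,g\in L^2$. The square function is
$$ \Pi_\cS(f,g):=\Big(\sum_{S\in\cS}|\pi_S(f,g)|^2\Big)^{1/2}. $$
Throughout, $1\le p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. The strict local-$L^2$ range consists of the exponents for which $\frac1{p_1}$, $\frac1{p_2}$ and $1-\frac1p$ all lie in $(0,\frac12)$. Implicit constants are absolute unless a subscript says otherwise.

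\begin{theorem}\label{thm:main}
For every such collection $\cS$, the following estimates hold.
\begin{itemize}
\item[(a)] If $p_1,p_2\ge2$ and $1<p\le2$, then
$$ \|\Pi_\cS\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim_p\sqrt{\log 2N}. $$
\item[(b)] If $\epsilon>0$ and $\max\big(\frac1{p_1},\frac1{p_2},1-\frac1p\big)\le\frac12+\frac\epsilon5$, then
$$ \|\Pi_\cS\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim_\epsilon N^\epsilon. $$
\end{itemize}
\end{theorem}

\begin{remark}
Part (b) is the main theorem of \cite[Theorem 1.1]{Ber}, with a neighborhood of the local-$L^2$ range whose width is of order $\epsilon$ instead of $\epsilon^2$. It includes exponents $p<1$. It contains the explicit neighborhood of width $\frac89\epsilon^2$ given in \cite{Ber} whenever $\epsilon\le\frac9{40}$; see also Remark \ref{rem:lacey}.
\end{remark}

Both parts follow by interpolation from a weighted inequality, in which $M$ denotes the Hardy--Littlewood maximal operator.

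\begin{theorem}\label{thm:weighted}
For all bounded compactly supported functions $f$ and $g\neq0$,
$$ \int_\R\frac{\Pi_\cS(f,g)^2}{M(|g|^2)}\,dx\lesssim\log(2N)\,\|f\|_2^2 . $$
\end{theorem}

Conjecture 1.4 of \cite{Ber} raises the possibility of a bound independent of $N$. No such bound holds, and Theorem \ref{thm:main}(a) is sharp.

\begin{proposition}\label{prop:lower}
For every $N$ there are $N$ disjoint strips, with smooth symbols satisfying \eqref{eq:adapted}, such that for all $1\le p_1,p_2\le\infty$,
$$ \|\Pi_\cS\|_{L^{p_1}\times L^{p_2}\to L^p}\gtrsim\sqrt{\log 2N}. $$
\end{proposition}

We do not address the remaining case of that conjecture, namely the bound $N^\epsilon$ for every $\epsilon>0$ at a fixed exponent $p>2$.

\medskip

The proof in \cite{Ber} passes to a discrete trilinear model and organizes the tiles into rows and columns. It then uses three sizes, three energies, three selection lemmas and a further localization. Here we freeze $g$ and absorb it into a positive measure $\nu$ on the set of wave packets. The left side of Theorem \ref{thm:weighted} is then controlled by $\|Tf\|_{L^2(\nu)}^2$, where $T$ is the \emph{linear} wave packet transform. The disjointness of the strips gives a Carleson condition on $\nu$, so that $T$ is of weak type $(2,2)$. Moreover $T$ has norm $O(1)$ on $L^\infty$ and $O(N)$ on $L^1$. Therefore only about $\log N$ dyadic heights of $f$ matter for each level set of $Tf$. Beyond elementary Fourier analysis, we use only the maximal theorem and the bilinear Riesz--Thorin theorem.

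Several ingredients are borrowed. The Whitney reduction comes from \cite{RF} and is also the first step in \cite{Ber}. Proposition \ref{prop:carleson} is a continuous form of the orthogonality along a column used in \cite{BB,Ber}. The $TT^*$ argument in Lemma \ref{lem:T}, with the packets ordered by scale, is the one behind the energy estimates of \cite{LT1} and the embedding theorem of Do and Thiele \cite{DT}. The final splitting is that of Marcinkiewicz. Quadratic phases are a familiar source of logarithmic counterexamples, as in \cite{Fef,MTT}.

\section{Interpolation and well-separated strips}

We use the Poisson kernel and one faster decaying kernel:
$$ \rho_\ell(t):=\frac{\ell}{\pi(\ell^2+t^2)},\qquad \kappa_\ell(t):=\frac1\ell\Big(1+\frac{|t|}\ell\Big)^{-4},\qquad \ell>0. $$
They satisfy $\kappa_\ell\lesssim\rho_\ell$, and
\begin{equation}\label{eq:poisson}
\rho_\ell*\rho_{\ell'}=\rho_{\ell+\ell'}\le2\rho_\ell\qquad\text{for }\ell'\le\ell .
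\end{equation}
Integration by parts in \eqref{eq:adapted} gives $|K_S|\lesssim\kappa_{1/|\omega_S|}$.

\subsection{Reduction to the weighted inequality}

For $(a,b)\in[0,1]^2$, let $B(a,b)$ be the best constant in
$$ \|\Pi_\cS(f,g)\|_{1/(a+b)}\le B(a,b)\,\|f\|_{1/a}\|g\|_{1/b},\qquad f,g\in C_c(\R). $$
We start with crude bounds at the corners of the square. The $L^{1/2}$ estimate below is well known \cite{KS,GK}.

\begin{lemma}\label{lem:corners}
We have $B(0,0),B(1,0),B(0,1)\lesssim N$ and $B(1,1)\lesssim N^2$.
\end{lemma}

\begin{proof}
Since $\Pi_\cS\le\sum_S|\pi_S|$ and $\Pi_\cS^{1/2}\le\sum_S|\pi_S|^{1/2}$, it suffices, after a dilation, to bound
$$ A(x):=\int|f(x-t)g(x+t)|\,(1+|t|)^{-4}\,dt $$
at the four corners. The first three follow from Minkowski's inequality. For the last one, let $n\in\mathbb Z$ and $x\in[n,n+1]$. Then $1+|x\pm t-n|\le2(1+|t|)$, so
$$ \int_n^{n+1}A\lesssim f_ng_n,\qquad\text{where}\quad f_n:=\int\frac{|f(u)|\,du}{(1+|u-n|)^2},\quad g_n:=\int\frac{|g(v)|\,dv}{(1+|v-n|)^2}. $$
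Two applications of Cauchy--Schwarz give $\int A^{1/2}\lesssim\sum_n(f_ng_n)^{1/2}\lesssim\|f\|_1^{1/2}\|g\|_1^{1/2}$.
\end{proof}

Since $L^{p_i}\subset L^1+L^\infty$, this proof shows that the first integral in \eqref{eq:pi} converges absolutely almost everywhere for $f\in L^{p_1}$, $g\in L^{p_2}$. Each such function is an almost everywhere limit of functions in $C_c$ of no larger norm, all dominated by one function in $L^{p_i}$. By dominated convergence and Fatou's lemma, $B(\frac1{p_1},\frac1{p_2})$ is therefore the norm appearing in Theorem \ref{thm:main}.

We need the bilinear Riesz--Thorin theorem with target exponents that may be less than $1$. The following is the case of a constant family in \cite[Theorem 3.2]{GO}.

\begin{theorem}\label{thm:RT}
Let $U:C_c(\R)\times C_c(\R)\to L^1_{\rm loc}(\R)$ be bilinear. Suppose that $\|U(f,g)\|_{1/(a_j+b_j)}\le B_j\|f\|_{1/a_j}\|g\|_{1/b_j}$ for $j=0,1$, where $(a_j,b_j)\in[0,1]^2$. Then for $0<\tau<1$ the corresponding inequality holds at $(1-\tau)(a_0,b_0)+\tau(a_1,b_1)$, with constant $B_0^{1-\tau}B_1^\tau$.
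\end{theorem}

Apply this to $U=\sum_Su_S\pi_S$, where the $u_S$ are measurable functions with $\sum_S|u_S|^2\le1$. We always have $|U|\le\Pi_\cS$, and the $u_S$ can be chosen to give equality on any given pair $(f,g)$. Hence \emph{$B$ is log-convex on $[0,1]^2$}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:weighted}]
(a) Write $\frac1p=\frac12+\frac1q$ with $2<q\le\infty$. By H\"older's inequality and the maximal theorem on $L^{q/2}$,
$$ \|\Pi_\cS(f,g)\|_p\le\Big\|\frac{\Pi_\cS(f,g)}{M(|g|^2)^{1/2}}\Big\|_2\,\big\|M(|g|^2)^{1/2}\big\|_q\lesssim_p\sqrt{\log2N}\,\|f\|_2\|g\|_q . $$
This bounds $B(\frac12,\frac1q)$. Exchanging $f$ and $g$ amounts to reflecting the symbols $\chi_S$, so $B(\frac1q,\frac12)$ has the same bound. The point $(\frac1{p_1},\frac1{p_2})$ lies on the segment between these two points, and (a) follows.

(b) Put $\delta=\min(\frac\epsilon5,\frac12)$. The exponents in question form the convex hull of the points
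$$ (\tfrac12\pm\delta,0),\qquad(0,\tfrac12\pm\delta),\qquad(\tfrac12+\delta,\tfrac12+\delta), $$
so it suffices to bound $B$ at these five points. Each can be written as $(1-\tau)P+\tau Q$, where $P$ is covered by (a), $Q$ is a corner of $[0,1]^2$, and $0<\tau\le\min(1,\frac94\delta)$. For the first four, take $P=(\frac12,0)$ or $(0,\frac12)$, and $\tau=2\delta$. For the last, take $Q=(1,1)$ and $P=(a,a)$ with $a<\frac12$ close to $\frac12$, depending only on $\delta$; indeed $\tau\to2\delta$ as $a\to\frac12$. By Lemma \ref{lem:corners}, at all five points
$$ B\lesssim_\delta\sqrt{\log2N}\;N^{9\delta/2}\lesssim_\delta N^{5\delta}\le N^\epsilon.\qedhere $$
\end{proof}

\begin{remark}\label{rem:lacey}
As in \cite{Ber}, the constant $5$ can be improved with Lacey's bilinear maximal theorem \cite{L00}, which gives $B(b,b)\lesssim_bN^{1/2}$ for $\frac12\le b<\frac34$. Take $Q=(b,b)$ with $b$ close to $\frac34$ for the fifth point. The proof then gives $N^{2\delta+\gamma}$ for all $\delta<\frac14$ and $\gamma>0$. This covers the width $\delta=\frac89\epsilon^2$ for every $\epsilon\le\frac12$. The remark is not used elsewhere.
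\end{remark}

\subsection{Reduction to well-separated strips}

\begin{definition}
The family $(\chi_S)_{S\in\cS}$ is \emph{well separated} if there are $c_S\in\R$ and $\ell_S>0$ such that
$$ \operatorname{supp}\chi_S\subset[c_S-1/\ell_S,\,c_S+1/\ell_S],\qquad|K_S|\lesssim\kappa_{\ell_S}, $$
and the intervals $[c_S-10/\ell_S,\,c_S+10/\ell_S]$ are pairwise disjoint.
\end{definition}

\begin{proposition}\label{prop:whitney}
It suffices to prove the inequality of Theorem \ref{thm:weighted} for well-separated families.
\end{proposition}

\begin{proof}
Fix a smooth Whitney partition of unity $(\beta_k)$ on $(0,1)$. Thus $\beta_k$ is supported in $[a_k-r_k,a_k+r_k]$, where $\operatorname{dist}(a_k,\{0,1\})=20r_k$, and we have $\|\beta_k^{(j)}\|_\infty\lesssim r_k^{-j}$ for $j\le4$ and $\sum_kr_k<\infty$. Let $\beta_{S,k}$ be the affine transplant of $\beta_k$ to $\omega_S$, and put $\chi_{S,k}:=r_k^{-1}\chi_S\beta_{S,k}$.

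Since $\chi_S$ vanishes at the endpoints of $\omega_S$, we have $|\chi_S|\lesssim r_k$ on the support of $\beta_{S,k}$. Leibniz's rule then gives $\|\chi_{S,k}^{(j)}\|_\infty\lesssim(r_k|\omega_S|)^{-j}$ for $j\le4$. So for each $k$ the family $(\chi_{S,k})_S$ is well separated, with $1/\ell_S=r_k|\omega_S|$ and uniform constants. If $\Pi_k$ is its square function, then $\Pi_\cS\le\sum_kr_k\Pi_k$ pointwise. The triangle inequality in $L^2(dx/M(|g|^2))$ finishes the proof.
\end{proof}

\section{The wave packet measure and the estimate for one strip}

In this section and the next two, the family is well separated, and $f$ and $g\ne0$ are fixed, bounded and compactly supported.

\begin{definition}[Weights]
For $\ell>0$, let $m_\ell:=\sup_{r\ge\ell}\rho_r*|g|^2$.
\end{definition}

The function $m_\ell$ is bounded, locally bounded away from $0$, and at most $M(|g|^2)$. The inequality $\rho_r(x-u)\le2(1+|x-y|/r)^2\rho_r(y-u)$ gives $m_\ell(x)\le2(1+|x-y|/\ell)^2m_\ell(y)$. Since $m_\ell$ decreases with $\ell$, we obtain
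\begin{equation}\label{eq:weight}
\kappa_\ell(x-y)\,m_\ell(x)\lesssim\rho_\ell(x-y)\,m_{\ell'}(y)\qquad\text{for }\ell'\le\ell .
\end{equation}

Fix a real even Schwartz function $\phi$ with $\mathbf 1_{[-1,1]}\le\hat\phi\le\mathbf 1_{[-2,2]}$, and write $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$. Let $P_{\theta,\ell}$ be the Fourier multiplier with symbol $\hat\phi(\ell(\xi-\theta))$, that is,
$$ P_{\theta,\ell}u(y)=\int u(y-t)\phi_\ell(t)e^{2\pi i\theta t}\,dt . $$
Plancherel's theorem in the variable $\theta$ gives
\begin{equation}\label{eq:plancherel}
\int|P_{\theta,\ell}u(y)|^2\,\ell\,d\theta=\ell\int|u(y-t)|^2|\phi_\ell(t)|^2\,dt\lesssim\kappa_\ell*|u|^2(y).
\end{equation}

\begin{definition}[Wave packets and their measure]
For $z=(S,y,\theta)\in X:=\cS\times\R^2$, let
$$ \varphi_z(x):=\phi_{\ell_S}(x-y)e^{2\pi i\theta(x-y)},\qquad Tu(z):=\langle u,\varphi_z\rangle=P_{\theta,\ell_S}u(y). $$
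Put $g_{S,\theta}:=P_{\theta-c_S,\,\ell_S/3}\,g$, and define a measure $\nu$ on $X$ by
$$ \int_XF\,d\nu:=\sum_{S\in\cS}\iint F(S,y,\theta)\,\frac{\rho_{\ell_S}*|g_{S,\theta}|^2(y)}{m_{\ell_S}(y)}\,dy\,\ell_S\,d\theta . $$
\end{definition}

\begin{proposition}[One strip]\label{prop:strip}
For every $S\in\cS$,
$$ \int\frac{|\pi_S(f,g)|^2}{m_{\ell_S}}\,dx\lesssim\int_{\{S\}\times\R^2}|Tf|^2\,d\nu . $$
\end{proposition}

\begin{proof}
Write $\ell=\ell_S$ and $c=c_S$. Let $h$ be bounded and compactly supported, and set
$$ f_\theta=P_{\theta,\ell}f,\qquad g_\theta=g_{S,\theta},\qquad h_\theta=P_{2\theta-c,\,\ell/5}\,h . $$
If $|\xi-\theta|\le2/\ell$ and $|\xi-\eta-c|\le1/\ell$, then
$$ |\eta-(\theta-c)|\le3/\ell\qquad\text{and}\qquad|\xi+\eta-(2\theta-c)|\le5/\ell . $$
So the multipliers defining $g_\theta$ and $h_\theta$ equal $1$ at $\eta$ and $\xi+\eta$ respectively. Also $\int\hat\phi(\ell(\xi-\theta))\,\ell\,d\theta=\phi(0)\ge2$. The second formula in \eqref{eq:pi} and Fubini's theorem therefore give
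$$ \phi(0)\,\langle\pi_S(f,g),h\rangle=\int\langle\pi_S(f_\theta,g_\theta),h_\theta\rangle\,\ell\,d\theta . $$
Integrating \eqref{eq:weight} in $x$ shows that $\kappa_\ell*m_\ell\lesssim m_\ell$. Together with \eqref{eq:plancherel}, this yields
$$ \iint|h_\theta|^2m_\ell\,dx\,\ell\,d\theta\lesssim\int(\kappa_\ell*|h|^2)\,m_\ell\,dx\lesssim\int|h|^2m_\ell\,dx . $$
Apply Cauchy--Schwarz with $h=\mathbf 1_{[-R,R]}\,\pi_S(f,g)/m_\ell$, and let $R\to\infty$. We get
\begin{equation}\label{eq:orth}
\int\frac{|\pi_S(f,g)|^2}{m_\ell}\,dx\lesssim\iint\frac{|\pi_S(f_\theta,g_\theta)|^2}{m_\ell}\,dx\,\ell\,d\theta .
\end{equation}

Now fix $\theta$. Use Cauchy--Schwarz in the first formula of \eqref{eq:pi}, substitute $x=y+t$, and apply \eqref{eq:weight}:
\begin{align*}
\int\frac{|\pi_S(f_\theta,g_\theta)|^2}{m_\ell}\,dx
&\lesssim\iint|f_\theta(y)|^2\,|g_\theta(y+2t)|^2\,\frac{\kappa_\ell(t)}{m_\ell(y+t)}\,dt\,dy\\
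&\lesssim\int\frac{|f_\theta(y)|^2}{m_\ell(y)}\int|g_\theta(y+2t)|^2\rho_\ell(t)\,dt\,dy .
\end{align*}
The inner integral equals $\rho_{2\ell}*|g_\theta|^2(y)\le2\rho_\ell*|g_\theta|^2(y)$. Since $f_\theta(y)=Tf(S,y,\theta)$, inserting this in \eqref{eq:orth} proves the claim.
\end{proof}

\section{Control of the wave packet measure}

The disjointness of the strips enters through a local form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Let $\sigma_j\in C_c^\infty(\R)$ have pairwise disjoint supports, with $|\sigma_j|\le1$ and $|\sigma_j'|\lesssim\ell$. Then the associated Fourier multipliers satisfy
$$ \sum_j\rho_\ell*|\sigma_j(D)g|^2(y)\lesssim\rho_\ell*|g|^2(y),\qquad y\in\R . $$
\end{lemma}

\begin{proof}
By translation and dilation, assume $y=0$ and $\ell=1$. Write $g=(x+i)G$. Commuting $\sigma_j(D)$ with multiplication by $x$ gives
$$ \sigma_j(D)g=(x+i)\,\sigma_j(D)G-\frac{i}{2\pi}\,\sigma_j'(D)G . $$
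Divide by $|x+i|\ge1$ and use Plancherel's theorem:
$$ \sum_j\int\frac{|\sigma_j(D)g|^2}{1+x^2}\,dx\lesssim\int\sum_j\big(|\sigma_j|^2+|\sigma_j'|^2\big)|\hat G|^2\,d\xi\lesssim\|G\|_2^2=\int\frac{|g|^2}{1+x^2}\,dx.\qedhere $$
\end{proof}

\begin{proposition}[Carleson condition]\label{prop:carleson}
For $z=(S,y,\theta)\in X$, let $X_z$ be the set of $z'=(S',y',\theta')\in X$ with $\ell_{S'}\le\ell_S$. Then
$$ \int_{X_z}|\langle\varphi_z,\varphi_{z'}\rangle|\,d\nu(z')\lesssim1 . $$
\end{proposition}

\begin{proof}
Write $\ell=\ell_S$. For $z'\in X_z$, the rapid decay of $\phi$ gives
$$ |\langle\varphi_z,\varphi_{z'}\rangle|\le|\phi_\ell|*|\phi_{\ell_{S'}}|(y-y')\lesssim\kappa_\ell(y-y'). $$
By the frequency supports, the inner product vanishes unless $\theta'=\theta+s/\ell_{S'}$ with $|s|\le4$. By \eqref{eq:weight},
$$ \frac{\kappa_\ell(y-y')}{m_{\ell_{S'}}(y')}\lesssim\frac{\rho_\ell(y-y')}{m_\ell(y)} . $$
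Integrating in $y'$ and using \eqref{eq:poisson}, we obtain
$$ \int_{X_z}|\langle\varphi_z,\varphi_{z'}\rangle|\,d\nu(z')\lesssim\frac1{m_\ell(y)}\int_{-4}^4\ \sum_{S':\,\ell_{S'}\le\ell}\rho_\ell*\big|g_{S',\,\theta+s/\ell_{S'}}\big|^2(y)\,ds . $$
Fix $s$. The multiplier defining $g_{S',\theta+s/\ell_{S'}}$ is bounded by $1$, has derivative $O(\ell_{S'})=O(\ell)$, and is supported in
$$ \theta-[c_{S'}-10/\ell_{S'},\,c_{S'}+10/\ell_{S'}] . $$
These intervals are pairwise disjoint. By Lemma \ref{lem:bessel}, the sum over $S'$ is $\lesssim\rho_\ell*|g|^2(y)\le m_\ell(y)$.
\end{proof}

\section{Boundedness of the square function}

\begin{lemma}\label{lem:T}
For every bounded compactly supported $u$ and every $\lambda>0$,
$$ \sup_X|Tu|\le\|\phi\|_1\|u\|_\infty,\qquad\int_X|Tu|\,d\nu\lesssim N\|u\|_1,\qquad\nu\{|Tu|>\lambda\}\lesssim\lambda^{-2}\|u\|_2^2 . $$
\end{lemma}

\begin{proof}
The first two bounds start from $|Tu(S,y,\theta)|\le|\phi_{\ell_S}|*|u|(y)$, which gives the first at once. By \eqref{eq:plancherel} and \eqref{eq:poisson},
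$$ \int\rho_{\ell_S}*|g_{S,\theta}|^2(y)\,\ell_S\,d\theta\lesssim\rho_{\ell_S}*\rho_{\ell_S}*|g|^2(y)\le m_{\ell_S}(y). $$
So each of the $N$ strips contributes $O(\|u\|_1)$ to $\int|Tu|\,d\nu$, which is the second bound.

For the third, let $Z=\{|Tu|>\lambda\}$. By the second bound, $\nu(Z)<\infty$. Define
$$ \Phi:=\int_Z\frac{Tu(z)}{|Tu(z)|}\,\varphi_z\,d\nu(z)\in L^2(\R). $$
For any $z,z'$, we have $z'\in X_z$ or $z\in X_{z'}$. So by symmetry and Proposition \ref{prop:carleson},
$$ \|\Phi\|_2^2\le2\int_Z\int_{X_z}|\langle\varphi_z,\varphi_{z'}\rangle|\,d\nu(z')\,d\nu(z)\lesssim\nu(Z). $$
Hence $\lambda\,\nu(Z)\le\int_Z|Tu|\,d\nu=\langle u,\Phi\rangle\lesssim\|u\|_2\,\nu(Z)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
By Proposition \ref{prop:whitney}, we may assume that the family is well separated. Since $m_{\ell_S}\le M(|g|^2)$, summing Proposition \ref{prop:strip} over $S$ gives
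$$ \int\frac{\Pi_\cS(f,g)^2}{M(|g|^2)}\,dx\lesssim\int_X|Tf|^2\,d\nu . $$
Given $\lambda>0$, split $f$ into its restrictions to the sets
$$ \{|f|\le\lambda\},\qquad\{\lambda<|f|\le N\lambda\},\qquad\{|f|>N\lambda\}. $$
Apply the $L^\infty$, weak $L^2$ and $L^1$ bounds of Lemma \ref{lem:T} to these three pieces, in that order. With $C=\|\phi\|_1+2$, we get
$$ \nu\{|Tf|>C\lambda\}\lesssim\frac1{\lambda^2}\int_{\lambda<|f|\le N\lambda}|f|^2\,dx+\frac N\lambda\int_{|f|>N\lambda}|f|\,dx . $$
Multiply by $\lambda$ and integrate over $\lambda>0$:
$$ \int_X|Tf|^2\,d\nu\lesssim\int_{f\neq0}\Big(|f|^2\int_{|f|/N}^{|f|}\frac{d\lambda}\lambda+N|f|\int_0^{|f|/N}d\lambda\Big)dx=(\log N+1)\,\|f\|_2^2.\qedhere $$
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Necessity of the logarithm}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For $1\le n\le N$, let $\omega_n=(\sqrt n,\sqrt{n+1/2})$. These intervals are disjoint, and $|\omega_n|\gtrsim n^{-1/2}$. Let $\chi_n$ be the affine transplant to $\omega_n$ of a fixed nonzero, nonnegative function in $C_c^\infty(0,1)$, normalized so that \eqref{eq:adapted} holds. Write $K_n$ and $\pi_n$ for the corresponding kernels and projections.

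Take $f(x)=e^{\pi ix^2/2}$, so that $f(x-t)f(x+t)=e^{\pi ix^2}e^{\pi it^2}$. The Fourier transform of $e^{\pi it^2}$ is $e^{\pi i/4}e^{-\pi i\xi^2}$. Hence, for every $x$,
$$ |\pi_n(f,f)(x)|=\Big|\int e^{-\pi i\xi^2}\chi_n(\xi)\,d\xi\Big|\ge\cos\frac\pi4\int\chi_n\gtrsim n^{-1/2}, $$
because the phase $\pi\xi^2$ varies by only $\pi/2$ on $\omega_n$. Summing the squares gives $\Pi_\cS(f,f)\gtrsim\sqrt{\log2N}$ everywhere.

Now let $f_R=f\,\mathbf 1_{[-2R,2R]}$. For $|x|\le R$,
$$ |\pi_n(f_R,f_R)(x)-\pi_n(f,f)(x)|\le\int_{|t|>R}|K_n(t)|\,dt, $$
and the right side tends to $0$ as $R\to\infty$. For large $R$ we therefore have
$$ \|\Pi_\cS(f_R,f_R)\|_p\gtrsim(2R)^{1/p}\sqrt{\log2N},\qquad\|f_R\|_{p_1}\|f_R\|_{p_2}=(4R)^{1/p}. $$
Since $2^{-1/p}\ge\frac14$, the proposition follows.
\end{proof}

\end{document}
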